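\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title{A BIRATIONAL MAP FOR SEMISIMPLE TYPES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cremona transformation between the Ricci coefficients and the curvature
of the Bianchi spaces of class A has a counterpart for every semisimple Lie
group: the Ricci coefficients of its left-invariant metrics are birationally
related to their Riemann tensors. Above dimension three the second Bianchi
identity supplies the inverse map. In these dimensions any space that has at
each point the Riemann tensor of a given generic left-invariant metric, up
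to a non-zero factor, is locally similar to the group.
\end{abstract}

\section{Introduction}
John Milnor computed the curvature of the left-invariant metrics on the
unimodular Lie groups of dimension three \cite{Mi}. In a suitable orthonormal
frame the Ricci coefficients, that is, the components of the Levi-Civita
connection, reduce to three numbers $\gamma_j$. Up to a constant factor the
principal Ricci curvatures are then
\begin{equation}\label{cremona}
\gamma_2\gamma_3\,,\qquad \gamma_3\gamma_1\,,\qquad \gamma_1\gamma_2\,.
\end{equation}
Sch\"ucking, Surowitz and Zhao \cite{SSZ} recognized \eqref{cremona} as a
Cremona transformation and based on it their diagram of the Bianchi A-types.
The Ricci coefficients can thus be recovered rationally, up to a factor, from
the curvature.

The A-types are the semisimple Lie algebras of dimension three together with
their limits. We shall extend the result of \cite{SSZ} to all semisimple
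algebras, with the Riemann tensor in place of the Ricci tensor, to which it
is equivalent in dimension three. It turns out that in higher dimensions the
curvature determines the space even among spaces not assumed to be
homogeneous.

{\em Let $G$ be a real semisimple Lie group of dimension $n>3$ with Lie
algebra $\g$.
\begin{itemize}
\item[\rm I.] Outside a proper algebraic subset of the left-invariant metrics
on $G$, of any signature, the second Bianchi identity, read as the linear
system \eqref{bianchi} below, determines the Ricci coefficients up to a
factor.
\item[\rm II.] The quadratic map from the rays of Ricci coefficients of type
$\g$ to the rays of Riemann tensors is birational onto its image. Its inverse
is given by the minors of a matrix which is linear in the Riemann tensor.
\item[\rm III.] Let $R$ be the Riemann tensor of a metric as in {\rm I}, and
let $M$ be a connected pseudo-Riemannian manifold. Suppose that for each
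$q\in M$ some linear isometry $\g\to T_qM$ pulls the Riemann tensor of $M$
back to $f(q)R$ with $f(q)\ne0$. Then, after multiplication of its metric by
a positive constant, $M$ is locally isometric to $G$.
\end{itemize}}

Statement III belongs to the theory of curvature homogeneous spaces begun by
Isadore Singer \cite{Si}, whose criterion for local homogeneity involves also
covariant derivatives of the curvature. The closest earlier result known to
us is the theorem of Franco Tricerri and Lieven Vanhecke \cite{TV} that a
Riemannian manifold with the curvature tensor of an irreducible symmetric
space is locally symmetric. Kazumi Tsukada \cite{Ts} treats curvature tensors
with certain large symmetry groups, while the tensors in III have discrete
symmetry groups. For spaces not determined by their curvature tensor see
\cite{KTV}, \cite{KP}, \cite{ST}, and for the possible Ricci eigenvalues of
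homogeneous spaces of dimensions three and four see \cite{KN}, \cite{DP}.
The idea of solving the Bianchi identity for the connection is familiar in
the theory of curvature homogeneous spaces and in gauge theory \cite{MS}. Our
task is to show that for every $\g$ the solutions generically form a single
line.

\section{Homogeneous Spaces}
Let $V$ be an $n$-dimensional real or complex vector space with a
non-degenerate metric $\ip{\,}{\,}$ and a Lie bracket $\mu\ne0$. We regard
the Ricci coefficients as the skew-symmetric operators $\Gamma_X$, $X\in V$,
defined by
\begin{equation}\label{koszul}
2\ip{\Gamma_XY}{Z}=\ip{\mu(X,Y)}{Z}-\ip{\mu(Y,Z)}{X}+\ip{\mu(Z,X)}{Y}\,.
\end{equation}
They determine the bracket through $\mu(X,Y)=\Gamma_XY-\Gamma_YX$. The
Riemann tensor is quadratic in $\Gamma$:
\begin{equation}\label{riemann}
R(X,Y)=[\Gamma_X,\Gamma_Y]-\Gamma_{\mu(X,Y)}\,,\qquad
R(X,Y,Z,W)=\ip{R(X,Y)W}{Z}\,.
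\end{equation}

For an operator $P$ and a covariant tensor $T$ we denote by $D_PT$ the sum of
the tensors obtained by inserting $P$ into one argument of $T$. As $R$ has
constant components, $\nabla_XR=-D_{\Gamma_X}R$. The second Bianchi identity
therefore says that $\Lambda=\Gamma$ solves
\begin{equation}\label{bianchi}
\sum_{\text{cyclic in }X,Y,Z}\left(D_{\Lambda_X}R\right)(Y,Z,U,W)=0\,.
\end{equation}
We take $R$ as given. The unknown is a linear map $X\mapsto\Lambda_X$ into
the infinitesimal similarities, so that each $\Lambda_X$ is a skew-symmetric
operator plus a scalar. It has $\nu=n+n^2(n-1)/2$ components.

We call the metric {\em regular} if the only solutions of \eqref{bianchi} are
the multiples of $\Gamma$. This is the property meant in statement I. It holds
exactly when some minor of order $\nu-1$ of the system is non-zero. It will
therefore be enough to find one regular metric, which may be complex. We look
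for it near the Killing form.

\section{The Riemann Tensor to First Order}
Until the end of Section 6, $\g$ is a complex semisimple Lie algebra of
dimension $n>3$, with bracket $[\,,\,]$ and Killing form $\ip{\,}{\,}$. For a
symmetric operator $h$ we put
\begin{equation}\label{family}
Q=1-th\,,\qquad \mu_t(X,Y)=Q^{-1}[QX,QY]\,.
\end{equation}
The map $Q$ identifies $(\mu_t,\ip{\,}{\,})$ with the original bracket and
the metric $\ip{Q^{-1}\cdot}{Q^{-1}\cdot}$. From \eqref{koszul} and the
invariance of the Killing form we get
\begin{equation}
\Gamma_X=\tfrac12\ad X-\tfrac t2\left(3\ad(hX)-h\ad X-(\ad X)h\right)+O(t^2)\,.
\end{equation}
Write $C=[X,Y]$, $J=[hX,Y]+[X,hY]$ and $\mu=\mu_t(X,Y)=C+O(t)$. The symmetric
part of $\Gamma_XY$ is $O(t)$, and so
\begin{align}
R_t(X,Y,X,Y)&=\ip{\Gamma_XY}{\Gamma_YX}-\ip{\Gamma_XX}{\Gamma_YY}
+\ip{\Gamma_\mu X}{Y}\nonumber\\
&=-\tfrac14\ip{\mu}{\mu}+\tfrac12\ip{\mu}{C}+\tfrac t2\ip{J-3hC}{C}+O(t^2)
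\nonumber\\
&=\tfrac14\ip CC+\tfrac t2\ip{J-3hC}{C}+O(t^2)\,.\label{sectional}
\end{align}

To polarize this we associate with any operator $P$ the forms
$p(X,Y)=\ip{PX}{Y}$ and $s(X,Y)=p(X,Y)+p(Y,X)$, and the tensor
\begin{align}
K_P(X,Y,Z,W)={}&p(X,[Y,[Z,W]])-p(Y,[X,[Z,W]])\nonumber\\
&+p(Z,[W,[X,Y]])-p(W,[Z,[X,Y]])\nonumber\\
&-2s([X,Y],[Z,W])+s([Y,Z],[X,W])\nonumber\\
&+s([Z,X],[Y,W])\,.\label{K}
\end{align}
The first four terms are $D_PS$, where $S(X,Y,Z,W)=\ip{[X,Y]}{[Z,W]}$. The
tensor $K_P$ has all algebraic symmetries of a Riemann tensor, and
$K_h(X,Y,X,Y)=2\ip{J-3hC}{C}$. Hence \eqref{sectional} gives
\begin{equation}\label{expansion}
4R_t=S+tK_h+O(t^2)\,.
\end{equation}
We also read off from \eqref{K} that
\begin{equation}\label{rules}
K_P=D_PS\ \text{ for skew }P\,,\qquad K_1=-2S\,,\qquad
D_{\ad U}K_h=K_{[h,\ad U]}\,.
\end{equation}
The last relation expresses the covariance of \eqref{K} under automorphisms.

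Now let $P_X$ depend linearly on $X$, and write
\begin{equation}
p(X;Y,Z)=\ip{P_XY}{Z}\,,\qquad s(X;Y,Z)=p(X;Y,Z)+p(X;Z,Y)\,.
\end{equation}
We call the trilinear form $p$ {\em admissible} if
\begin{equation}\label{E}
K_{P_X}(Y,Z,U,W)+K_{P_Y}(Z,X,U,W)+K_{P_Z}(X,Y,U,W)=0
\end{equation}
for all arguments $(X,Y,Z;U,W)$. The terms of order zero and one in
\eqref{bianchi} will both have this shape. Equation \eqref{E} involves only
$p$ and the bracket, so the restriction of an admissible form to a subalgebra
satisfies it too. Every term contains the bracket twice, so it is invariant
under automorphisms and anti-automorphisms. For each linear map $\varphi$ of
$\g$ the form
\begin{equation}\label{inner}
p(X;Y,Z)=\ip{[\varphi X,Y]}{Z}
\end{equation}
is admissible, because $D_{\ad U}S=0$.

\section{The Cases of Rank Two}
Let $p$ be admissible. Suppose that $A$ and $B$ commute with each other and
with a subalgebra $\fa\cong\fsl_2$. At $(A,Y,Z;B,W)$ with $Y,Z,W\in\fa$ the
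only surviving term of \eqref{E} is $p(A;B,[W,[Y,Z]])$. Thus
\begin{equation}\label{basic}
p(A;B,X)=0\,,\qquad X\in\fa\,.
\end{equation}

{\em The algebra $\fsl_2\oplus\fsl_2$.}
Let $\fa$ and $\fb$ be commuting copies of $\fsl_2$. We take $X,Y\in\fa$ and
$Z,Z',U,W\in\fb$. By \eqref{basic}, $p(X;Y,Z)$ is skew in $X,Y$, and
$p(Z;Z',X)$ is skew in $Z,Z'$. Since the bracket identifies
$\bigwedge^2\fa$ with $\fa$, we have $p(X;Y,Z)=k([X,Y],Z)$ for a bilinear
form $k$. At $(X,Y,Z;U,W)$ equation \eqref{E} becomes
\[
2k([X,Y],[Z,[U,W]])-2s(Z;[X,Y],[U,W])=0\,,
\]
that is,
\begin{equation}\label{k}
s(Z;X,Z')=k(X,[Z,Z'])\,.
\end{equation}
It follows that $p(Z;X,Z')$ is skew in $Z,Z'$ as well. For fixed $X$ we write
it as $\ip{LZ}{Z'}$ with a skew operator $L$ of $\fb$. Every such operator is
a derivation of $\fb$. At $(X,Z,Z';U,W)$ we now find
\begin{equation}
K_{P_X}(Z,Z',U,W)=\ip{[LZ,Z']+[Z,LZ']}{[U,W]}=\ip{L[Z,Z']}{[U,W]}\,.
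\end{equation}
Under exchange of the two pairs the left side is symmetric and the right side
is skew. Both must vanish, and $L=0$.

In a basis of $\fb$ with $[Z_1,Z_2]=Z_3$ and cyclically, the vanishing of
$K_{P_X}(Z_1,Z_2,Z_1,Z_2)$ means
\[
p(X;Z_1,Z_1)+p(X;Z_2,Z_2)-3p(X;Z_3,Z_3)=0\,.
\]
With its cyclic images this gives $p(X;Z_i,Z_i)=0$. Every non-null vector of
$\fb$ is proportional to a member of such a basis. We obtain
\begin{equation}\label{mixed}
p(X;Z,Z)=p(Z;X,Z')=p(Z;Z,X)=0\,,
\end{equation}
and the same with $\fa$ and $\fb$ exchanged. In particular
$s(X;Y,Z)=k([X,Y],Z)$, and comparison with \eqref{k} yields
\begin{equation}\label{link}
s(X;X,Z)=0\,,\qquad s(X;Y,[Z,Z'])=s(Z;Z',[X,Y])\,.
\end{equation}

We show next that {\em on a simple algebra of rank two an admissible form
vanishes when all three arguments lie in one Cartan subalgebra $\ct$.} Roots
are identified with vectors of $\ct$ by means of the invariant metric.

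{\em The algebras $B_2$ and $G_2$.}
Each has two orthogonal roots whose $\fsl_2$-subalgebras commute: two long
roots in $B_2$, a long and a short root in $G_2$. In orthonormal coordinates
along these roots, \eqref{mixed} leaves only
\[
p(A;B,C)=aA_1B_1C_1+bA_2B_2C_2\,,\qquad A,B,C\in\ct\,.
\]
There are further roots $(u_1,\pm u_2)$ with $u_1u_2\ne0$. We apply
\eqref{basic} to them with $A=B=(\pm u_2,-u_1)$ and get $\pm au_2+bu_1=0$.
Hence $a=b=0$.

{\em The algebra $\fsl_3$.}
We use the trace form, the diagonal matrices $\ct$, and the matrix units
$x=E_{12}$, $y=E_{23}$, $z=E_{31}$. A bar denotes transposition. Then
\[
[x,y]=\bar z\,,\qquad[\bar x,\bar y]=-z\,,\qquad[x,\bar y]=[x,\bar z]=0
\]
and cyclically. The roots $[x,\bar x]$, $[y,\bar y]$, $[z,\bar z]$ are called
$\alpha,\beta,\gamma$ or $\alpha_1,\alpha_2,\alpha_3$. We put
\[
H=H_1=\beta-\gamma=\operatorname{diag}(1,1,-2)\,,\qquad
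H_2=\gamma-\alpha\,,\qquad H_3=\alpha-\beta\,.
\]
We may replace $p$ by its component of weight zero under $\ct$ and then
average over transposition. Neither step changes its admissibility or its
restriction to $\ct$. For $A\in\ct$ we can then define
\begin{gather*}
s_1(A)=2p(A;x,\bar x)=2p(A;\bar x,x)\,,\qquad
v_1(A)=p(x;A,\bar x)=p(\bar x;A,x)\,,\\
\sigma_1=s(x;y,z)=s(\bar x;\bar y,\bar z)\,,
\end{gather*}
and $s_i,v_i,\sigma_i$ for $i=2,3$ by the cyclic permutation $x\to y\to z$.
Let also $r'=3p(y;x,z)$ and $r''=3p(z;x,y)$.

We need seven components of \eqref{E}. They are listed with their arguments,
and the braces enclose the three summands of \eqref{E}, equal ones being
collected.
\begin{align}
(H,\alpha,x;\alpha,\bar x):\quad
&\{8s_1(H)-4p(H;\alpha,\alpha)\}+\{2p(\alpha;H,\alpha)\}\nonumber\\
&\quad+\{4v_1(H)\}=0\,,\label{e1}\\
(H,x,\bar x;x,\bar x):\quad
&\{4s_1(H)-6p(H;\alpha,\alpha)\}+2\{-2v_1(H)\}=0\,,\label{e2}\\
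(H,x,\bar x;y,\bar y):\quad
&\{(s_3-s_1-s_2)(H)-2s(H;\alpha,\beta)\}\nonumber\\
&\quad+2\{v_1(H)-3\sigma_1\}=0\,,\label{e3}\\
(H,x,\bar x;z,\bar z):\quad
&\{(s_2-s_1-s_3)(H)-2s(H;\alpha,\gamma)\}\nonumber\\
&\quad+2\{v_1(H)-3\sigma_1\}=0\,,\label{e4}\\
(H,y,z;\alpha,x):\quad
&\{p(H;\alpha,\alpha)-3s_1(H)\}\nonumber\\
&\quad+\{r'-2v_2(H)-3v_2(\alpha)-12\sigma_2\}\nonumber\\
&\quad+\{r''-2v_3(H)+3v_3(\alpha)-12\sigma_3\}=0\,,\label{e5}\\
(\alpha,y,z;H,x):\quad
&\{p(\alpha;H,\alpha)+3(s_2-s_3)(\alpha)\}\nonumber\\
&\quad+\{r'-v_2(H)-6\sigma_2\}\nonumber\\
&\quad+\{r''-v_3(H)-6\sigma_3\}=0\,,\label{e6}\\
(H,y,\bar z;\bar y,z):\quad
&\{s_1(H)+s(H;\beta,\gamma)\}\nonumber\\
&\quad+\{r'+3v_2(\gamma)\}+\{r''-3v_3(\beta)\}=0\,.\label{e7}
\end{align}
Their cyclic images hold as well.

By \eqref{basic} we have $p(H_i;H_i,\alpha_i)=0$. These are three conditions
on the eight components of $p$ in $\ct$, and they are independent because the
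$H_i\otimes H_i$ are. Their general solution is
\begin{equation}\label{five}
p(A;B,C)=3\xi(A)\ip BC+3\eta(B)\ip AC+18c\operatorname{tr}(ABC)
\end{equation}
with linear forms $\xi,\eta$ and a number $c$. Indeed, \eqref{five} satisfies
the conditions, and its five parameters can be recovered from
\[
p(H_i;\alpha_i,\alpha_i)=6\xi(H_i)+36c\,,\qquad
p(\alpha_i;H_i,\alpha_i)=6\eta(H_i)+36c\,.
\]
Equations \eqref{e1} and \eqref{e2} determine $s_i(H_i)$ and $v_i(H_i)$. With
some numbers $a_i,b_i$ the result is
\begin{equation}
s_i=5\xi-\eta+4c\ip{H_i}{\cdot}+a_i\alpha_i\,,\qquad
v_i=-4\xi-\eta-5c\ip{H_i}{\cdot}+b_i\alpha_i\,.
\end{equation}
The difference of \eqref{e3} and \eqref{e4} reads $a_2+a_3=-6\eta(\alpha)$.
From this and from their sum we get
\begin{equation}
a_i=6\eta(\alpha_i)\,,\qquad 6\sigma_i=-(\xi+\eta)(H_i)-12c\,.
\end{equation}
With $\xi_1=\xi(H)$, $\eta_1=\eta(H)$ and $b=b_2-b_3$ it follows that
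\begin{align*}
(v_2+v_3)(H)&=-8\xi_1-2\eta_1+30c+3b\,,&
(s_2-s_3)(\alpha)&=-6\eta_1-24c\,,\\
(v_2-v_3)(\alpha)&=30c-b\,,&
6(\sigma_2+\sigma_3)&=\xi_1+\eta_1-24c\,,\\
v_2(\gamma)-v_3(\beta)&=4\xi_1+\eta_1-30c-b\,,&
s(H;\beta,\gamma)&=-6\xi_1-9\eta_1+72c\,.
\end{align*}
Inserting these values into \eqref{e5}, \eqref{e6}, \eqref{e7} we obtain
three expressions for $3b-r'-r''$:
\begin{equation}
5\xi_1+5\eta_1-138c=7\xi_1-11\eta_1-42c=11\xi_1-7\eta_1+6c\,.
\end{equation}
Therefore $(\xi-8\eta)(H_i)=-48c$ and $(\xi+\eta)(H_i)=-12c$ for $i=1,2,3$.
Since $H_1+H_2+H_3=0$ we find $c=0$, and then $\xi=\eta=0$. This settles the
last algebra of rank two.

\section{The Semisimple Case}
We return to an arbitrary $\g$, with a Cartan subalgebra $\ct$ and an
admissible form $p$. Let $\alpha$ and $\beta$ be distinct simple roots. If
they are joined in the Dynkin diagram, $p$ vanishes on their plane by
Section 4. If they are not, \eqref{mixed} gives
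$p(\alpha;\beta,\alpha)=p(\beta;\alpha,\alpha)=0$. Moreover, the bilinear form
$p(\cdot\,;\cdot,\alpha)$ on $\ct$ vanishes on
$\alpha^\perp\times\alpha^\perp$ by \eqref{basic}. It is thus zero unless
$\alpha$ is an isolated node, in which case it is a multiple of
$\alpha\otimes\alpha$. Consequently
\begin{equation}
p(A;B,C)=\sum_{\alpha\text{ isolated}}c_\alpha\,\alpha(A)\alpha(B)\alpha(C)\,,
\qquad A,B,C\in\ct\,.
\end{equation}
As $\ct$ was arbitrary and semisimple elements are dense, {\em we have
\begin{equation}\label{vanish}
p(X;Y,Y)=0
\end{equation}
if $X$ and $Y$ lie in one Cartan subalgebra of a simple ideal of rank at
least two, and also if they lie in different simple ideals.}

For the next two facts we recall that an irreducible $\g$-module with weights
in the root lattice has a non-zero vector of weight zero \cite[\S21]{Hu}. By
complete reducibility, two submodules of a tensor power of $\g$, one
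contained in the other, are equal as soon as their vectors of weight zero
agree. We choose root vectors with $\ip{e_\alpha}{e_{-\alpha}}=1$. For three
roots with $\alpha+\beta+\gamma=0$ there is then an $N\ne0$ with
\begin{equation}\label{triangle}
[e_\alpha,e_\beta]=Ne_{-\gamma}\,,\qquad
[e_\beta,e_\gamma]=Ne_{-\alpha}\,,\qquad
[e_\gamma,e_\alpha]=Ne_{-\beta}\,.
\end{equation}
An odd function on the roots whose values add up to zero on all such triples
is linear, as one sees by induction on the height.

{\em Every admissible form with $s=0$ is of the form \eqref{inner}.}
We may assume that $p$ has weight zero. It vanishes on $\ct$, since the
$c_\alpha$ are zero by skew symmetry. Equation \eqref{e1}, with
$s_1(H)=s(H;x,\bar x)$, uses only an $\fsl_2$ and an element commuting with
it. It shows that $p(e_\alpha;A,e_{-\alpha})=0$ whenever $\alpha(A)=0$.
Subtracting a form \eqref{inner} with $\varphi(\ct)=0$ and $\varphi e_\alpha$
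proportional to $e_\alpha$, we achieve $p(X;A,Z)=0$ for all $A\in\ct$ and all
$X,Z$. The remaining components are
\[
m_\alpha(A)=p(A;e_\alpha,e_{-\alpha})=-m_{-\alpha}(A)
\]
and those belonging to a triple \eqref{triangle}, such as
$a=p(e_\alpha;e_\beta,e_\gamma)$ and $b=p(e_\beta;e_\gamma,e_\alpha)$. At
$(A,e_\alpha,e_\beta;B,e_\gamma)$ with $A,B\in\ct$ equation \eqref{E} reads
\begin{align}
N\gamma(B)\,(m_\alpha+m_\beta+m_\gamma)(A)
&+a\left(\gamma(A)\gamma(B)-\beta(A)\beta(B)\right)\nonumber\\
&+b\left(\gamma(A)\gamma(B)-\alpha(A)\alpha(B)\right)=0\,.
\end{align}
For $\gamma(B)=0$ and $\alpha(B)=1$ it gives $a\beta=b\alpha$, so that
$a=b=0$. Then $m_\alpha+m_\beta+m_\gamma=0$. Hence
$m_\alpha(A)=\alpha(\varphi A)$ for a linear map $\varphi$ of $\ct$.
Extending $\varphi$ by zero on the root vectors we arrive at \eqref{inner}.

{\em A bilinear form $b$ that vanishes on every Cartan subalgebra is
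\begin{equation}\label{exact}
b(X,Y)=\ip{[u,X]}{Y}
\end{equation}
for some $u\in\g$.}
This is known from Bertram Kostant's description of $\bigwedge^2\g$
\cite{Ko}, and we include a short derivation. The forms in question are skew
and make up a $\g$-module. From $(D_{\ad e_\alpha}b)(A,B)=0$ we see that each
of them satisfies $b(A,e_\alpha)=0$ for $\alpha(A)=0$. Now let $b$ have weight
zero, and put $b_\alpha=b(e_\alpha,e_{-\alpha})$. For a triple
\eqref{triangle} and $\alpha(A)=0$ we get
\[
0=\left(D_{\ad e_\beta}D_{\ad e_\gamma}b\right)(A,e_\alpha)
=-N\beta(A)\,(b_\alpha+b_\beta+b_\gamma)\,.
\]
Thus $b_\alpha=\alpha(u)$ for some $u\in\ct$, which is \eqref{exact}.

\section{A Deformation of the Killing Form}
We now choose the direction $h$ in \eqref{family}. We shall see that
{\em there is a symmetric operator $h$ with the following property. If an
admissible form satisfies
\begin{equation}\label{shape}
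\tfrac12\,s(X;Y,Z)=\ip{[h,\ad\varphi X]\,Y}{Z}+\theta(X)\ip YZ
\end{equation}
for a linear map $\varphi$ and a linear form $\theta$, then $\varphi$ is a
scalar.}

Let first $\g$ be simple. Its rank is at least two. We write $e_i$ and $f_i$
for the root vectors of the simple roots $\alpha_i$ and of their negatives.
In the real span of the roots we pick a vector $w$ that is neither orthogonal
nor proportional to any root. There is then a vector $Y_0\perp w$ in this
span that is orthogonal to no root, and $\ip{Y_0}{Y_0}>0$. We define
\begin{equation}\label{h}
e=\sum_ie_i\,,\qquad 2hY=\ip wY\,e+\ip eY\,w\,.
\end{equation}
By \eqref{vanish} and \eqref{shape} we have, for $X,Y$ in any one Cartan
subalgebra,
\begin{equation}\label{star}
\ip wY\ip{[e,\varphi X]}{Y}+\ip eY\ip{[w,\varphi X]}{Y}+\theta(X)\ip YY=0\,.
\end{equation}
For $X=Y$ this holds on all of $\g$ by continuity. Only \eqref{star} will be
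used.

We begin with $\theta$. On the orthogonal complement of $w$ and $e$ we have
$\theta(Y)\ip YY=0$. The complement contains $Y_0$, so $\theta$ vanishes on
it, and $\theta=a\ip{w}{\cdot}+b\ip{e}{\cdot}$. Taking $Y=Y_0$ and $X=w$ in
\eqref{star} we get $a=0$. Next we consider the automorphism
\[
T=\exp\ad\left(\frac{f_1}{\alpha_1(Y_0)}-\frac{f_2}{\alpha_2(Y_0)}\right).
\]
For $A\in\ct$ it satisfies
\[
\ip{w}{TA}=\ip wA\,,\qquad
\ip{e}{TA}=\frac{\alpha_1(A)}{\alpha_1(Y_0)}-\frac{\alpha_2(A)}{\alpha_2(Y_0)}\,.
\]
The vector $Y=TY_0$ is orthogonal to $w$ and $e$. Taking $X=TA$ with
$\ip{e}{TA}\ne0$ we get $b=0$. Thus $\theta=0$.

The polynomial identity \eqref{star} with $X=Y$ now shows that there is a
linear form $\lambda$ on $\g$ with
\[
\ip{[w,\varphi Y]}{Y}=\lambda(Y)\ip wY\,.
\]
The forms $\ip{w}{\cdot}$ and $\ip{e}{\cdot}$ are independent on
$\exp(\ad f_1)\ct$, and therefore on a dense set of Cartan subalgebras. On
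each of these \eqref{star} gives
\begin{equation}\label{split}
\ip{[w,\varphi X]}{Y}=\lambda'(X)\ip wY\,,\qquad
\ip{[e,\varphi X]}{Y}=-\lambda'(X)\ip eY
\end{equation}
with a linear form $\lambda'$. Setting $X=Y$ we see that $\lambda'$ is the
restriction of $\lambda$. By continuity \eqref{split} holds with $\lambda$ on
all Cartan subalgebras. According to \eqref{exact} there are $w',e'\in\g$
such that for all $X$
\begin{equation}\label{pair}
[w,\varphi X]-\lambda(X)\,w=[w',X]\,,\qquad
[e,\varphi X]+\lambda(X)\,e=[e',X]\,.
\end{equation}

The scalar product of the first equation with $Y_0$ gives $[Y_0,w']=0$, so
$w'\in\ct$. Its product with $w$ then gives $\lambda=0$. The product of the
second equation with $e$ gives $[e,e']=0$. Putting $X=e$ in \eqref{pair} we
find
\[
\varphi e=A+\sum_ic_ie_i\,,\quad A\in\ct\,,\quad
c_i=\frac{\alpha_i(w')}{\alpha_i(w)}\,,
\]
and
\[
0=[e,\varphi e]=-\sum_i\alpha_i(A)\,e_i+\sum_{i<j}(c_j-c_i)[e_i,e_j]\,.
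\]
The Dynkin diagram is connected, so all $c_i$ have one value $c$, and
$w'=cw$. For $\psi=\varphi-c$ and $e''=e'-ce$ the equations \eqref{pair}
become
\[
\psi X\in\ct\,,\qquad [e,\psi X]=[e'',X]\,.
\]
Hence $[e'',\g]$ lies in the span of the $e_i$, which is orthogonal to $\ct$
and to all $e_i$. This means that $e''$ commutes with $\ct$ and with all
$e_i$, so $e''=0$. Then $\psi X$ is an element of $\ct$ commuting with $e$,
and it vanishes. We have proved $\varphi=c$.

We note that for the operator \eqref{h} the equation $[h,\ad U]=0$ forces
$U=0$. Otherwise a map $\varphi$ of rank one with image spanned by $U$ would
solve \eqref{star} with $\theta=0$.

Let now $\g$ be a sum of two or more simple ideals $\g_i$. In each of them we
fix a subalgebra $\fa_i\cong\fsl_2$. For the diagonal block $h_i$ of $h$ we
take \eqref{h} if $\g_i$ has rank at least two, and a symmetric operator with
three distinct eigenvalues if $\g_i=\fa_i$. In both cases $h_i$ commutes with
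no $\ad U\ne0$. We choose the other blocks so that $\ip{h\,\cdot}{\cdot}$
pairs $\fa_i$ and $\fa_j$ non-degenerately for $i\ne j$.

Let $X\in\g_i$, and let $U$ be the component of $\varphi X$ in another ideal
$\g_j$. By \eqref{vanish} and \eqref{shape} the operator
$[h_j,\ad U]+\theta(X)$ vanishes on $\g_j$. Its trace gives $\theta(X)=0$,
and then $U=0$. So $\theta=0$ and $\varphi$ preserves each ideal. On an ideal
of rank at least two it satisfies \eqref{star} and is a scalar $c_i$. If
$\g_i=\fa_i$, the first equation \eqref{link} gives
$\ip{h[\varphi X,X]}{Z}=0$ for $X\in\fa_i$, $Z\in\fa_j$. Then
$[\varphi X,X]=0$, every $X\in\fa_i$ is an eigenvector, and $\varphi$ is again
a scalar $c_i$ there. Finally, the second equation \eqref{link} reads
\[
c_i\ip{h[X,Y]}{[Z,Z']}=c_j\ip{h[X,Y]}{[Z,Z']}\,,\qquad
X,Y\in\fa_i\,,\quad Z,Z'\in\fa_j\,.
\]
Therefore $c_i=c_j$, and $\varphi$ is a scalar on $\g$.

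\section{The Birational Map}
We take this $h$ in \eqref{family}. The coefficients of \eqref{bianchi} and
its solution $\Gamma(t)$ are rational functions of $t$ without pole at $t=0$.
Suppose that no member of the family is regular. All minors of order $\nu-1$
then vanish identically, and there is a rational solution $\Lambda(t)$
independent of $\Gamma(t)$ over $\mathbb{C}(t)$. We pick a component that is
non-zero for $\Gamma(0)=\frac12\ad$. By subtracting a rational multiple of
$\Gamma(t)$ we make this component of $\Lambda(t)$ identically zero. After
multiplication by a power of $t$ we have
\begin{equation}\label{series}
\Lambda(t)=\Lambda^0+t\Lambda^1+O(t^2)\,,\qquad
\Lambda^0\notin\mathbb{C}\ad\,.
\end{equation}

By \eqref{rules} we can write $D_{\Lambda^j_X}S=K_{P^j_X}$ for $j=0,1$. Here
$P^j_X$ has the same skew part as $\Lambda^j_X$, and its scalar part
$\theta^j(X)$ is $-2$ times that of $\Lambda^j_X$. We insert
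\eqref{expansion} and \eqref{series} into \eqref{bianchi}.

The term of order zero says that $P^0$ defines an admissible form. From
\eqref{vanish} we get $\theta^0=0$. This form has therefore $s=0$, and
Section 5 gives $\Lambda^0_X=\ad\varphi X$ for some $\varphi$. By
\eqref{rules} the term of order one says that
\begin{equation}
P_X=[h,\ad\varphi X]+P^1_X
\end{equation}
defines an admissible form. It satisfies \eqref{shape} with
$\theta=\theta^1$. Hence $\varphi$ is a scalar, in contradiction to
\eqref{series}. Thus $\g$ has a regular complex metric.

We now keep the bracket fixed and let the matrix $\Phi$ of the metric vary.
The skew operators are the products of $\Phi^{-1}$ with skew matrices. The
minors of \eqref{bianchi} become polynomials in $\Phi$ divided by powers of
$\det\Phi$, and one minor of order $\nu-1$ is not identically zero. In a basis
of any real form of $\g$ it cannot vanish on all real non-degenerate symmetric
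matrices. The rank of a real system is the same over $\mathbb{R}$ and over
$\mathbb{C}$. This proves statement I. In each signature the regular metrics
form an open dense set whose complement has measure zero.

For statement II we fix instead the complex space $V$ and its metric. Let
$\mathcal{X}$ be the closure of the set of rays $[\Gamma]$ that belong to
brackets isomorphic to $\g$. These brackets form one orbit of $GL(V)$, with a
stabilizer of dimension $n$. So $\mathcal{X}$ is an irreducible projective
variety of dimension $n^2-n-1$. Equation \eqref{riemann} defines a rational
map
\begin{equation}\label{map}
\mathcal{X}\dashrightarrow\mathcal{Y}\,,\qquad[\Gamma]\mapsto[R]\,,
\end{equation}
where $\mathcal{Y}$ is the closure of the image. We select $\nu-1$ equations
of \eqref{bianchi} that are independent at one regular point. Their matrix is
linear in $R$. Let $\Delta_k(R)$ be its determinant with the $k$-th column
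omitted. On the dense open part of $\mathcal{X}$ where some $\Delta_k$ is
non-zero, Cramer's rule gives
\begin{equation}\label{inverse}
[\Gamma]=\left[\,\Delta_1(R):-\Delta_2(R):\dots:(-1)^{\nu-1}\Delta_\nu(R)\,\right].
\end{equation}
This is a rational inverse of \eqref{map}, and statement II is proved. For
$n=3$ both varieties are $\mathbb{P}^5$, and \eqref{map} sends a symmetric
matrix to its adjugate. On diagonal matrices this is the Cremona
transformation \eqref{cremona}. The map \eqref{map} is thus birational for
every semisimple Lie algebra.

\section{Spaces with the Same Curvature}
Let $\Gamma$ and $R$ belong to a regular real metric on $V=\g$, and let $M$
be as in statement III. No infinitesimal similarity $P\ne0$ satisfies
$D_PR=0$, for otherwise $\Lambda_X=\ell(X)P$ would solve \eqref{bianchi} for
every linear form $\ell$. In particular $R\ne0$, and the stabilizer of $R$ in
$\mathbb{R}^*\times O(V)$ is discrete. In a local orthonormal frame the
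curvature of $M$ is a smooth map with values in the orbit of $R$. Such a map
is smooth as a map into the orbit, and it lifts locally to the group. We may
therefore assume that locally the isometries $V\to T_qM$ and the function $f$
are smooth. Each $X\in V$ becomes a local vector field on $M$.

We write $\nabla_XY=\Omega_XY$ with skew operators $\Omega_X$ depending on the
point. The covariant derivative of the curvature is
\begin{equation}
(Xf)\,R-fD_{\Omega_X}R=-fD_{\Lambda_X}R\,,\qquad
\Lambda_X=\Omega_X-\frac{Xf}{4f}\,.
\end{equation}
By the Bianchi identity of $M$, $\Lambda$ solves \eqref{bianchi} at each
point. Regularity gives
\begin{equation}
df=0\,,\qquad\Omega=\lambda\Gamma
\end{equation}
with a smooth function $\lambda$. The commutator of the fields $X$ and $Y$ is
thus $\lambda\mu(X,Y)$. Computing the curvature from the connection we obtain
\begin{equation}
(f-\lambda^2)\,R(X,Y)=(X\lambda)\,\Gamma_Y-(Y\lambda)\,\Gamma_X\,.
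\end{equation}
If $f\ne\lambda^2$ at some point, then $R(X,Y)=\ell(X)\Gamma_Y-\ell(Y)\Gamma_X$
with a linear form $\ell\ne0$. The cyclic sum of $\ell(X)R(Y,Z)$ vanishes, and
the scalars $\Lambda_X=\ell(X)$ solve \eqref{bianchi}. This contradicts
regularity.

Hence $\lambda$ is locally constant and $f=\lambda^2>0$. The fields
$X/\lambda$ have the bracket $\mu$ and the scalar products $\ip XY/f$. Their
dual forms satisfy the Maurer--Cartan equations of $G$, so a local
diffeomorphism carries them into the left-invariant fields. It is an isometry
for $f$ times the metric of $M$. Since $M$ is connected and, as we now know,
locally homogeneous, one constant serves for all points. This proves
statement III.

Finally, we comment on the hypotheses. For $n=3$ the system \eqref{bianchi}
has only three equations, and statement III is false: there are
non-homogeneous Riemannian metrics with any three distinct constant Ricci
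eigenvalues \cite{KP}, \cite{ST}. Their products with a second factor show
that III fails for some product metrics on $SU(2)\times SU(2)$, so that an
exceptional set must be allowed. We have not determined this set. Nor can the
Ricci tensor replace the Riemann tensor in statement II, since it has
$n(n+1)/2$ components, which for $n>3$ is fewer than the $n^2-n$ parameters of
the Ricci coefficients.

\end{document}
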